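# New Powers of Casimir Scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jet shapes that are set by a single emission separate quarks from gluons according to Casimir scaling, $\epsilon_g=\epsilon_q^{C_A/C_F}$. The $U_n$ energy correlation functions were designed to do better by probing several emissions at once. In this paper, we determine how much can be gained in this way, working to all orders at double-logarithmic accuracy. We prove that any selection which rejects a jet on the evidence of at most $n$ emissions obeys $\epsilon_g\ge\epsilon_q^{(C_A/C_F)^n}$. We then construct a series of axes-free observables, $V_n$, which come arbitrarily close to this bound and can be evaluated in nearly quadratic time. For $n\geq 2$, they outperform both counting up to $n$ emissions and every combination of the first $n$ subjettiness observables with a common angular exponent. Finally, we prove that a rescaled $U_n$ converges to multiplicity as $n$ grows. The discrimination power of the $U_n$ series therefore saturates, whereas that of the $V_n$ series does not.

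## 1 Introduction

Telling quark jets from gluon jets is a basic task at the Large Hadron Collider, and a useful test of our understanding of the QCD shower. In the soft and collinear limit, the two samples differ only through the ratio

$$\lambda\equiv C_A/C_F=9/4 .$$

For an observable dominated by one emission, the quark and gluon efficiencies then satisfy $\epsilon_g=\epsilon_q^\lambda$ [2].

To get past this limit, Moult, Necib, and Thaler [1] introduced the series

$$U_n^{(\beta)}=\sum_{i_0<i_1<\dots<i_n}z_{i_0}z_{i_1}\cdots z_{i_n}\min_{a<b}\theta_{i_ai_b}^\beta , \tag{1.1}$$

which probes $n$ emissions. In parton showers, they found that $U_2$ and $U_3$ beat Casimir scaling and seem to approach the performance of multiplicity. They asked whether this connection could be made formal, and how the observables depend on $\beta$ and the color factors.

Much has been learned since. Soft drop multiplicity counts the emissions off the hard core [3], and this count is optimal in the eikonal limit at fixed resolution [3,5]. The likelihood ratio has also been constructed beyond that limit [5,6]. The work closest to ours is by Larkoski and Metodiev [4], who asked what is possible with only $n$ resolved emissions. They calculated the cases $n\le3$ using $N$-subjettiness, and bounded the area under the ROC curve (AUC, for which zero is perfect) by

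$$\text{AUC}\ge\tfrac12\lambda^{-n}. \tag{1.2}$$

This bound is not attained, even for $n=1$. To our knowledge, neither the $n$-emission analog of Casimir scaling nor the large-$n$ behavior of $U_n$ has been determined.

In this paper, we determine both. Our results are as follows.

- **A sharp bound** (Sec. 3). If a jet is rejected whenever it contains a forbidden set of at most $n$ primary emissions, then
$$\epsilon_q^{\lambda^n}\le\epsilon_g\le\epsilon_q^{\lambda},\qquad \text{AUC}\ge\frac1{1+\lambda^n}. \tag{1.3}$$
This covers a cut on any $(n+1)$-point correlator with a non-negative angular weight.
- **Observables that saturate it** (Sec. 4). The $V_n$ series approaches $\epsilon_g=\epsilon_q^{\lambda^n}$. At fixed quark efficiency, its gluon efficiency falls doubly exponentially with $n$, compared to exponentially for counting.
- **The limit of the $U_n$ series** (Sec. 5). A rescaled power of $U_n$ converges, jet by jet, to the scaled parton multiplicity. As a result, its gluon efficiency stays above a positive floor for all $n$.

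All of our statements are made at double-logarithmic (DL) accuracy, as in Ref. [4], and we report no simulations. The gain of $V_n$ is measured at a fixed number of emissions $n$. At a fixed resolution scale, counting remains optimal.

We review the DL cascade in Sec. 2, derive the results above in Secs. 3–5, and conclude in Sec. 6. Two longer derivations are given in the appendices.

## 2 Review of Quark/Gluon Discrimination

### 2.1 The Double-Logarithmic Cascade

We label each emission by $u=\ln(1/z)$ and $v=\ln(1/\theta)$. Here, $z$ is its fraction of the jet energy, and $\theta$ is its angle to its parent in units of the jet radius. The DL approximation [10] consists of three rules.

1. A parton at $(u,v)$ emits gluons as a Poisson process in the quadrant $u'>u$, $v'>v$, with density $2\alpha_sC/\pi$. The hard core sits at $(0,0)$ and has $C=C_R$, equal to $C_F$ or $C_A$. All emitted gluons have $C=C_A$.
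2. The angle between two partons is that of the branching at which their lines separate.
3. A sum of positive terms is replaced by its largest term.

These rules resum all powers of $\alpha_sL^2$, where $L$ is the logarithm of the cut. Everything below follows from them without further approximation. The coupling is fixed unless stated otherwise.

A gluon emitted by the core is called a *primary*, and together with its descendants it forms a *branch*. The branches form a Poisson process $X$ with intensity $\rho\, m(dx)$. Here $\rho=2\alpha_sC_R/\pi$, and the measure $m$ is the same for quark and gluon jets. This remains true with a running coupling or an infrared cutoff, both of which can be absorbed into $m$.

We need two standard identities for a Poisson process of finite intensity [16]. For bounded $f$,

$$\frac{d}{d\rho}\langle f(X)\rangle=\int m(dx)\,\langle f(X+x)-f(X)\rangle, \tag{2.1}$$

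$$\Big\langle\sum_{Y\subset X,\ |Y|=k}f(Y,X\setminus Y)\Big\rangle=\rho^k\int dY\,\langle f(Y,X)\rangle, \tag{2.2}$$

where $X+x$ denotes $X$ with the point $x$ added, and $dY$ is the measure induced by $m$ on unordered sets.

### 2.2 Counting Emissions

Suppose we keep jets that have fewer than $n$ primaries with $z\theta^\beta>e^{-L}$, which is a cut on soft drop multiplicity [3]. If $a$ is the mean number of such primaries in a quark jet, then

$$\epsilon_q=Q_n(a),\qquad\epsilon_g=Q_n(\lambda a),\qquad Q_n(a)=e^{-a}\sum_{k<n}\frac{a^k}{k!}. \tag{2.3}$$

We refer to this as the *counting curve*. Its AUC is the regularized incomplete beta function $I_{1/(1+\lambda)}(n,n)$.

The counting curve also limits the $N$-subjettiness observables [9]. At DL accuracy, $\tau_k^{(\beta)}$ is the $k$-th largest value of $z\theta^\beta$ among all emissions. Every gluon has a smaller $z\theta^\beta$ than its parent, so $\tau_1^{(\beta)},\dots,\tau_n^{(\beta)}$ are determined by the $n$ leading branches. The gluon-to-quark likelihood ratio for those branches is $\lambda^ne^{-(\lambda-1)a}$, with $a$ evaluated at the $n$-th one. By the Neyman–Pearson lemma, no function of them can beat Eq. (2.3).

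## 3 Generalizing Casimir Scaling

### 3.1 Correlators as $n$-Emission Vetoes

We define an *$n$-emission veto* by a family of forbidden sets, each made of between 1 and $n$ branches. A jet is accepted if it contains no forbidden set, and we denote the collection of accepted configurations by $A$. The counting selection of Sec. 2.2 is one example.

For another, consider a correlator

$$\sum_{i_0,\dots,i_n}z_{i_0}\cdots z_{i_n}\,f(\{\theta_{i_ai_b}\}),\qquad f\ge0. \tag{3.1}$$

This form includes the generalized correlators of Ref. [1] and the energy flow polynomials [7]. By rule 3, a jet fails an upper cut on Eq. (3.1) precisely when a single term exceeds the cut.

Such a term might draw its partons from $n+1$ different branches. In that case, we replace the parton in the innermost branch by the core. This changes no angle, by rule 2, and it increases the term. So $n$ branches always suffice, and the cut is an $n$-emission veto.

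### 3.2 Deriving the Bound

Let $\Sigma(\rho)=\Pr(X\in A)$ and $R=-\ln\Sigma$. We first take the total mass $|m|$ to be finite, and show that

$$R\le\rho\frac{dR}{d\rho}\le nR. \tag{3.2}$$

The method is to reveal the emissions in a random order. It adapts the coding argument of Paturi, Pudlák, and Zane [13], which gives similar bounds on the sensitivity of Boolean formulas [14]. The left inequality is also a consequence of Wu's logarithmic Sobolev inequality [15].

Adding a branch can never turn a rejected jet into an accepted one. Therefore, Eq. (2.1) gives

$$\rho\frac{dR}{d\rho}=\frac J\Sigma,\qquad J\equiv\rho\int m(dx)\,\Pr(X\in A,\ X+x\notin A). \tag{3.3}$$

Now give each branch an independent uniform label in $[0,1]$, and let $X_t$ contain the branches with labels below $t$. Define $G_t(Y)$ as the probability that a fixed set $Y$, together with the branches labeled above $t$, is accepted. It obeys

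$$\partial_tG_t(Y)=\rho\int m(dx)\,[G_t(Y)-G_t(Y+x)].$$

We abbreviate $G=G_t(X_t)=\Pr(X\in A\,|\,X_t)$ and $G^x=G_t(X_t+x)\le G$. Since $G$ either vanishes or exceeds $e^{-\rho|m|}$, we can differentiate $\langle G\ln G\rangle$ in $t$. There is one contribution from $\partial_tG_t$ and one from the arrival of new branches, and their sum is

$$\frac d{dt}\langle G\ln G\rangle=\rho\int m(dx)\,\Big\langle G-G^x+G^x\ln\frac{G^x}{G}\Big\rangle .$$

At $t=0$ we have $G=\Sigma$, while at $t=1$ we have $G\in\{0,1\}$. Integrating,

$$\Sigma R=\rho\int_0^1dt\int m(dx)\,\Big\langle G-G^x+G^x\ln\frac{G^x}{G}\Big\rangle . \tag{3.4}$$

The logarithmic term is never positive, and $\langle G-G^x\rangle=\Pr(X\in A,\,X+x\notin A)$. Hence $\Sigma R\le J$, which is the left half of Eq. (3.2).

For the right half, note that the integrand in Eq. (3.4) is non-negative, since $1-q+q\ln q\ge0$. It equals $G$ whenever $X_t+x\notin A$, because then $G^x=0$. Thus

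$$\Sigma R\ge\rho\int_0^1dt\int m(dx)\,\Pr(X\in A,\ X_t+x\notin A).$$

If $X\in A$ and $X+x\notin A$, then $x$ forms a forbidden set with at most $n-1$ branches of $X$. The probability that all of them have labels below $t$ is at least $t^{n-1}$. We conclude that $\Sigma R\ge J\int_0^1t^{n-1}dt=J/n$, which completes the proof of Eq. (3.2).

Equation (3.2) says that $R/\rho$ is non-decreasing and $R/\rho^n$ is non-increasing. Comparing $C_R=C_F$ with $C_R=C_A$ gives

$$\boxed{\ \epsilon_q^{\lambda^n}\le\epsilon_g\le\epsilon_q^{\lambda}\ } \tag{3.5}$$

If $|m|$ is infinite, we apply this to an increasing sequence of regions of finite measure. Forbidden sets are finite, so the efficiencies converge and Eq. (3.5) still holds.

No property of $m$ was used, so the bound includes secondary radiation, running coupling, and cutoffs. For $n=1$, it collapses to Casimir scaling. Integrating over $\epsilon_q$ gives the AUC in Eq. (1.3), which exceeds Eq. (1.2) by a factor that tends to two.

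## 4 Saturating the Bound with Anchored Correlators

### 4.1 Constructing the Observables

To reach the exponent $\lambda^n$, each of the $n$ emissions must come with a factor of $C_R$. The $U_n$ observables do not achieve this, because they also respond to secondary emissions. We remove these by anchoring the correlator to the hard core.

For each particle $s$, let $Z_s(r)=\sum_iz_i\,\Theta(\theta_{si}<r)$ be the energy fraction in a disk around it. We define the *anchored correlators* as

$$a_n^{(\beta_1,\dots,\beta_n)}=\sum_{s,i_1,\dots,i_n}z_sz_{i_1}\cdots z_{i_n}\,\Theta\!\left[Z_s\!\left(\tfrac{\theta_n}2\right)>\tfrac12\right]\prod_{k=1}^n\left(\frac{\theta_k}{\theta_{k-1}}\right)^{\beta_k}\prod_{k=2}^n\Theta\!\left(\theta_k<\tfrac{\theta_{k-1}}2\right). \tag{4.1}$$

Here $\theta_k=\theta_{si_k}$, $\theta_0=1$, and all $\beta_k>0$. We set $a_0=1$. Measuring angles from a special particle follows Ref. [8], and letting the exponents depend on the ordering of the angles was suggested in Ref. [1].

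These observables need neither axes nor a clustering tree. They depend only on the energy flow, and the angular weight vanishes at least as fast as $\theta_n^{\min_k\beta_k}$. They are therefore infrared and collinear safe, with discontinuities only at the thresholds of the step functions.

They are also fast to evaluate. The angular weight factorizes as $\prod_k\theta_k^{\beta_k-\beta_{k+1}}$, with $\beta_{n+1}=0$. After sorting the particles by their distance from $s$, each of the nested sums over $i_n,\dots,i_1$ is a running sum. For a jet with $n_J$ particles, the total cost is $\mathcal O(n_J^2(n+\ln n_J))$, compared to $n_J^{n+1}$ for direct evaluation of $U_n$.

At DL accuracy, the first step function requires the core to lie inside the disk around $s$. Each $\theta_k$ is then the angle between $i_k$ and the core, and the remaining step functions place the $i_k$ in different branches. A term can only grow if we replace $s$ by the core and each $i_k$ by its primary. Therefore

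$$-\ln a_n=\min_{v_1<\dots<v_n}\ \sum_{k=1}^n\big[u_k+\beta_k(v_k-v_{k-1})\big],\qquad v_0=0, \tag{4.2}$$

where the minimum runs over sets of $n$ primaries only.

### 4.2 The $K_n$ Series

For $\beta_k=(n-k+1)\beta$, the sum in Eq. (4.2) becomes $\sum_k(u_k+\beta v_k)$. The ratio

$$K_n^{(\beta)}=a_n^{(n\beta,\dots,2\beta,\beta)}\big/a_{n-1}^{((n-1)\beta,\dots,\beta)}$$

is then the $n$-th largest $z\theta^\beta$ among the primaries. A cut on $K_n$ gives exactly the counting curve. Anchored correlators thus match soft drop multiplicity without any declustering.

### 4.3 The $V_n$ Series

To go further, we ask for $n$ primaries that occur at nearby angular scales:

$$V_n^{(\beta,\gamma)}=a_n^{(\beta,\gamma,\dots,\gamma)},\qquad\gamma\gg\beta. \tag{4.3}$$

The cut $V_n<e^{-L}$ forbids sets of primaries with

$$\sum_ku_k+\beta v_1+\gamma(v_n-v_1)<L. \tag{4.4}$$

In terms of the $u_k$, $v_1$, and the $n-1$ angular gaps, this region is a simplex. The mean number of forbidden sets is

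$$\mu=\frac{\rho^nL^{2n}}{(2n)!\,\beta\gamma^{n-1}}=\frac\gamma\beta\,\frac{\eta^n}{(2n)!},\qquad\eta\equiv\frac{\rho L^2}\gamma .$$

We now show that

$$e^{-4\eta}\mu\le R\le\mu, \tag{4.5}$$

which is a Poisson approximation in the spirit of Janson's inequality [17]. Let $\mathcal Y_x$ be the family of $(n-1)$-point sets that complete a forbidden set with $x$. Its volume satisfies $\rho^n\int dx\,|\mathcal Y_x|=n\mu$.

If $X\in A$ and $X+x\notin A$, then $X$ contains some $Y\in\mathcal Y_x$, and $X\setminus Y\in A$. By Eq. (2.2), this has probability at most $\rho^{n-1}|\mathcal Y_x|\Sigma$. Hence $J\le n\mu\Sigma$.

For the opposite direction, consider the window $u<L$, $|v-v_x|<2L/\gamma$, which holds at most $4\eta$ primaries on average. Suppose that the primaries inside the window form a member $Y$ of $\mathcal Y_x$, and that those outside contain no forbidden set. These two events are independent, and their joint probability is at least $e^{-4\eta}\rho^{n-1}|\mathcal Y_x|\Sigma$.

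By Eq. (4.4), a forbidden set spans less than $L/\gamma$ in $v$. Any forbidden set that meets $Y$ would thus lie inside the window, which holds only $n-1$ points. So $X\in A$ while $X+x\notin A$, and $J\ge n\mu e^{-4\eta}\Sigma$. Inserting both bounds into Eq. (3.3) and integrating from $\rho=0$ gives Eq. (4.5).

Next, we hold $\epsilon_q$ fixed and increase $\gamma/\beta$. Since $R$ grows with $L$, Eq. (4.5) implies $\eta_q=\mathcal O((\beta/\gamma)^{1/n})$. At the same cut, gluon jets have $\eta_g=\lambda\eta_q$ and $\mu_g=\lambda^n\mu_q$, so $R_g\ge e^{-4\lambda\eta_q}\lambda^nR_q$. Together with Eq. (3.5), this yields

$$\boxed{\ \frac{\ln\epsilon_g}{\ln\epsilon_q}=\lambda^n\Big[1-\mathcal O\big((\beta/\gamma)^{1/n}\big)\Big]\ } \tag{4.6}$$

The bound is therefore sharp for every $n$ and at every efficiency.

To compare with counting, define $R_n(a)=-\ln Q_n(a)$. Then

$$\frac{R_n'(a)}{a^{n-1}}=\Big[(n-1)!\sum_{k<n}\frac{a^k}{k!}\Big]^{-1}$$

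is strictly decreasing for $n\ge2$, so $R_n(\lambda a)<\lambda^nR_n(a)$. At any $0<\epsilon_q<1$ and for large enough $\gamma/\beta$, $V_n$ is therefore strictly better than the counting curve. By Sec. 2.2, it is also better than every function of $\tau_1^{(\beta)},\dots,\tau_n^{(\beta)}$.

The gap widens quickly with $n$. At fixed $\epsilon_q$, counting gives $-\ln\epsilon_g\simeq n(\lambda-1-\ln\lambda)$ for large $n$, while Eq. (4.6) gives $-\ln\epsilon_g\propto\lambda^n$. The corresponding AUC values are:

| $n$ | Counting curve | $V_n$ as $\gamma/\beta\to\infty$ (optimal veto) | Earlier lower bound, Eq. (1.2) |
|---|---|---|---|
| 1 | 0.308 | 0.308 | 0.222 |
| 2 | 0.226 | 0.165 | 0.099 |
| 3 | 0.173 | 0.081 | 0.044 |
| 4 | 0.136 | 0.038 | 0.020 |

This gain is paid for with phase space. The region $u+\beta v<L$ contains of order $(\gamma/\beta)^{1-1/n}$ primaries, and counting all of them would do at least as well. The advantage of $V_n$ is that each rejection is triggered by only $n$.

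Finally, the anchor can be made polynomial in the energies. Replacing the first step function in Eq. (4.1) by $Z_s(\theta_n/2)^p$ gives an ordinary $(n+p+1)$-point correlator. A term whose disk misses the core can then exceed $e^{-L}$ only if there is a primary with $u<L/p$ and $v<L/\min_k\beta_k$. The efficiencies therefore change by $\mathcal O(1/p)$.

## 5 Connecting $U_n$ to Multiplicity

### 5.1 Dependence on $\beta$ and the Casimirs

We now return to Eq. (1.1). Partons whose pairwise angles all exceed $e^{-V}$ lie in different subjets of that size. Each such subjet is led by its hardest member, which is either the core or a gluon with $v\le V$. The largest term uses the core and the $n$ hardest of these gluons, so

$$-\ln U_n=\min_V\Big[\beta V+\sum_{k=1}^nu_{(k)}(V)\Big]. \tag{5.1}$$

Here $u_{(k)}(V)$ is the $k$-th smallest $u$ among all emissions with $v\le V$, including secondary ones.

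Let $\bar\alpha=2\alpha_sC_A/\pi$ and $c=C_R/C_A$, and rescale the coordinates as

$$\hat u=u\sqrt{n\bar\alpha/\beta},\qquad\hat v=v\sqrt{\beta\bar\alpha/n}.$$

Gluons now radiate with unit density, and the core with density $c$. Equation (5.1) becomes

$$\ell_n\equiv-\sqrt{\frac{\bar\alpha}{n\beta}}\,\ln U_n=\min_V\Big[V+\frac1n\sum_{k=1}^n\hat u_{(k)}(V)\Big]. \tag{5.2}$$

The distribution of $\ell_n$ depends only on $n$ and $c$. The DL ROC curve of every $U_n$ is thus independent of $\beta$ and $\alpha_s$.

In App. A, we calculate the first nonvanishing order for all $n$:

$$\Pr(U_n>e^{-L})=\frac1{(2n)!}\left(\frac{2\alpha_sL^2}{\pi\beta}\right)^n\prod_{k=0}^{n-1}\Big(C_R+\frac k2C_A\Big)+\mathcal O(\alpha_s^{n+1}). \tag{5.3}$$

The ratio of the gluon and quark coefficients is the slope of the ROC curve at $\epsilon_q=1$. It equals $9/4$, $243/68\simeq3.57$, and $2187/442\simeq4.95$ for $n=1,2,3$. Because of the $C_A$ terms, it grows only as $n^{10/9}$, far below the allowed $\lambda^n$.

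### 5.2 The Large-$n$ Limit

Let $\mathcal M(t)$ be the number of emissions with $\hat u+\hat v<t$. This is the parton multiplicity above a cutoff on $z\theta^{\beta/n}$. It is known to obey KNO scaling [10–12], meaning that $2e^{-t}\mathcal M(t)$ approaches a random variable $W$. This variable has mean $c$ and variance $c/3$, and it satisfies

$$\ln\langle e^{-\sigma W}\rangle=c\int_0^\infty y\,dy\,\big[\Phi(\sigma e^{-y})-1\big], \tag{5.4}$$

where $\Phi(\sigma)$ is $\langle e^{-\sigma W}\rangle$ for a gluon jet.

In App. B, we prove that the same variable controls $U_n$. With all $n$ defined on one cascade in the rescaled coordinates,

$$\boxed{\ \frac{n\sqrt{2\pi\ln n}}{e}\,\big(U_n^{(\beta)}\big)^{\sqrt{\bar\alpha/(n\beta)}}\ \longrightarrow\ W\ } \tag{5.5}$$

in probability as $n\to\infty$. This answers the question of Ref. [1] at DL accuracy: the left-hand side is an infrared and collinear safe definition of the scaled multiplicity.

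Let $H_q$ and $H_g$ be the cumulative distributions of $W$ for quarks and gluons. Both are continuous and strictly increasing on $[0,\infty)$, as shown in App. B.1. The ROC curves therefore converge,

$$\lim_{n\to\infty}\epsilon_g^{U_n}=H_g\big(H_q^{-1}(\epsilon_q)\big)>0\qquad\text{for }0<\epsilon_q<1. \tag{5.6}$$

Each finite $n$ also has $\epsilon_g>0$, by Eq. (3.5). The whole series thus has a positive floor at each $\epsilon_q$, independent of $\beta$. By Eq. (4.6), $V_n$ passes below this floor once $n$ and $\gamma/\beta$ are large enough.

The reason for the floor is that the hardest $n$ emissions are almost all secondary when $n$ is large. Their abundance is set by the first few primaries, so probing more of them gives no further information about the core.

## 6 Conclusions

We have found the extension of Casimir scaling to $n$ emissions. The best ROC curve available to an $n$-emission veto is $\epsilon_g=\epsilon_q^{(C_A/C_F)^n}$, and the $V_n$ series approaches it. We have also shown that the $U_n$ series converges to multiplicity, which explains why its performance levels off.

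These results have a definite range of validity. The bound in Eq. (3.5) allows for running coupling, but it does not apply beyond DL accuracy, where the additive effect of many emissions matters. Equations (4.6) and (5.5) assume a fixed coupling, and the DL limit is taken before $\gamma/\beta$ or $n$ becomes large. At collider energies, hadronization will restrict the useful range of $\gamma/\beta$. We have not established how much of the gain survives there, and a parton shower study would be the natural next step.

One question remains open even at DL accuracy. Our polynomial version of $V_n$ uses extra energy factors to locate the core, and Eq. (5.3) suggests that these are needed. It would be interesting to find the best ROC curve for a correlator with exactly $n+1$ points.

## A The First Nonvanishing Order of $U_n$

By Eq. (5.1), failing the cut requires $n$ emissions in the region $u<L$, $\beta v<L$. At order $\alpha_s^n$ there are exactly $n$, and they form a forest attached to the core. We label them by decreasing angle, so that labels increase from parent to child.

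Let $h_a$ be the number of descendants of emission $a$, including itself. If $u_a'$ is the difference in $u$ between $a$ and its parent, then $\sum_au_a=\sum_ah_au_a'$. The region $\sum_ah_au_a'+\beta v_n<L$ is a simplex of volume $L^{2n}/[(2n)!\,\beta^n\prod_ah_a]$. The probability is therefore

$$\frac{m_n(c)}{(2n)!}\left(\frac{\bar\alpha L^2}\beta\right)^n,\qquad m_n(c)=\sum_{\text{forests}}c^{\,\#\text{primaries}}\prod_a\frac1{h_a}.$$

Let $T(x)=\sum_kt_kx^k/k!$ generate the single trees, so that $\sum_nm_n(c)x^n/n!=e^{cT(x)}$. Removing the root of a tree gives $t_k=m_{k-1}(1)/k$, or equivalently

$$(xT')'=e^T,\qquad T(0)=0.$$

The unique power series solution is $T=-2\ln(1-x/2)$. Expanding $(1-x/2)^{-2c}$ gives $m_n(c)=\prod_{k=0}^{n-1}(c+k/2)$, which is Eq. (5.3).

## B The Large-$n$ Limit of $U_n$

We work in the rescaled coordinates and drop the hats. Constants $C$ depend only on $c$. The use of an additive martingale is standard for branching random walks [18], but we derive the estimates that we need directly.

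### B.1 A Variance Identity

Emissions of generation $k+1$ have mean density $c\,(uv)^k/(k!)^2$. The total mean density is thus $c\,I_0(2\sqrt{uv})\le c\,e^{u+v}$, where $I_0$ is the modified Bessel function.

For a function $\phi(u,v)$, let $D_k(\phi)$ be the sum of $\phi$ over generation $k$, minus its conditional mean given the earlier generations. The $D_k$ are uncorrelated. Given the earlier generations, generation $k$ is a Poisson process, so $\langle D_k^2\rangle$ is the mean of $\sum\phi^2$ over that generation. For $D=\sum_{k\ge1}D_k$, we obtain

$$\langle D(\phi)^2\rangle=c\int du\,dv\,I_0(2\sqrt{uv})\,\phi^2\le c\int du\,dv\,e^{u+v}\phi^2. \tag{B.1}$$

Now let $S$ count the emissions in some bounded region. Let $\phi_S(u,v)$ be the mean contribution to $S$ from a gluon at $(u,v)$ and its descendants. Revealing one generation at a time gives

$$S-\langle S\rangle=D(\phi_S). \tag{B.2}$$

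Since $e^{-u-v}$ equals its own integral over the quadrant above $(u,v)$, the sum of $e^{-u-v}$ over generation $k$ is a martingale in $k$. By Eq. (B.1), it converges in mean square to

$$W\equiv c+D(e^{-u-v}),$$

with variance $c\sum_{k\ge1}4^{-k}=c/3$.

For $S=\mathcal M(t)$, we have $\langle S\rangle=c(\cosh t-1)$ and $\phi_S=\cosh(t-u-v)\,\Theta(u+v<t)$. The difference $2e^{-t}\phi_S-e^{-u-v}$ tends to zero and is bounded in magnitude by $e^{-u-v}$. By Eq. (B.1) and dominated convergence, $2e^{-t}\mathcal M(t)\to W$ in mean square. This identifies $W$ with the KNO variable.

Splitting the martingale into branches gives $W=\sum_ae^{-u_a-v_a}W_a$, where $a$ runs over primaries and the $W_a$ are independent copies of the gluon variable. This implies Eq. (5.4). It also shows that $W$ is a Poisson sum of positive jumps with no drift, whose jump measure is infinite and has support reaching zero. Such a variable has no atoms, and its support is $[0,\infty)$ (Ref. [19], Theorems 27.4 and 24.10). In particular, $W>0$ with probability one.

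### B.2 Counting Emissions in Rectangles

Let $\mathcal N(U,V)$ count the emissions with $u\le U$ and $v\le V$. Writing $s=U+V$, we define

$$g(U,V)=e^{-s}I_0(2\sqrt{UV})=\int_{-\pi}^\pi\frac{d\varphi}{2\pi}\,e^{U(e^{i\varphi}-1)+V(e^{-i\varphi}-1)}$$

for $U,V\ge0$, and $g=0$ otherwise. The integrand has modulus $e^{-s(1-\cos\varphi)}$, and a derivative brings down a factor of modulus at most $|\varphi|$. Using also $I_0(y)\le e^y$, we find that in the quadrant

$$g\le Cs^{-1/2},\qquad|\nabla g|\le Cs^{-1},\qquad g\le e^{-(U-V)^2/(2s)}. \tag{B.3}$$

Define $\Delta=e^{-s}\mathcal N-Wg$ and $\varepsilon_s=\sup_{U+V=s}|\Delta|$. We claim that

$$\langle\varepsilon_s\rangle\le C(1+s)^{-3/5}. \tag{B.4}$$

For bounded $s$, this follows from $\varepsilon_s\le\mathcal N(s,s)+W$, so we take $s$ large.

By Eq. (B.2), $\Delta=D(\phi)-ce^{-s}$ with

$$\phi(u,v)=e^{-u-v}\,[g(U-u,V-v)-g(U,V)].$$

Suppose that $U,V\ge s/4$. For $u+v\le s/4$, the bracket is at most $C(u+v)/s$ in magnitude. The remaining region contributes an exponentially small amount to Eq. (B.1), since $0\le g\le1$. Hence

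$$\langle\Delta^2\rangle\le Cs^{-2}\qquad\text{for }U,V\ge s/4. \tag{B.5}$$

To control the supremum, divide $0\le V\le s$ into equal steps of size $\delta\simeq s^{-1/10}$. Because $\mathcal N$ increases in both arguments, its value on the $k$-th step lies between its values at the two corners

$$\big(s-(k+1)\delta,\ k\delta\big)\quad\text{and}\quad\big(s-k\delta,\ (k+1)\delta\big).$$

Using Eq. (B.3), we obtain

$$\varepsilon_s\le CW\delta s^{-1/2}+e^\delta\max_{\text{corners}}|\Delta|.$$

The first term has mean $\mathcal O(s^{-3/5})$. There are $\mathcal O(s^{7/10})$ corners with $|U-V|\le s^{3/5}$. Bounding their maximum by the root of the sum of squares and using Eq. (B.5), they contribute $\mathcal O(s^{-13/20})$. Each of the $\mathcal O(s^{11/10})$ other corners has $\langle|\Delta|\rangle\le2cg\le2c\,e^{-s^{1/5}/3}$, so these are negligible. This proves Eq. (B.4).

### B.3 Performing the Minimization

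The average of the $n$ smallest $u$ values is $\int_0^\infty dU\,(1-\mathcal N(U,V)/n)_+$, where $y_+=\max(y,0)$. Setting $\mathcal N=0$ for $U<0$, Eq. (5.2) becomes

$$\ell_n=\min_V\int_0^\infty ds\,\Big(1-\frac{\mathcal N(s-V,V)}n\Big)_+ . \tag{B.6}$$

Define $t$ by $I_0(t)=n$, so that $e^t\sim n\sqrt{2\pi\ln n}$. We fix $B>0$ and work on the event $e^{-B}<W<e^B$. Below, $o(1)$ means convergence to zero in probability as $n\to\infty$.

For the lower bound, every $V$ satisfies $\mathcal N(s-V,V)\le WI_0(s)+e^s\varepsilon_s$. Truncating the integral at $s=t+B$ gives

$$\ell_n\ge t+B-\int_0^{t+B}ds\,\min\Big(1,\frac{WI_0(s)}{I_0(t)}\Big)-\frac1n\int_0^{t+B}ds\,e^s\varepsilon_s .$$

By Eq. (B.4), the last term has mean $\mathcal O(t^{-1/10})$. The ratio $I_0(t+y)/I_0(t)$ tends to $e^y$, and it is bounded by $Ce^{y/2}$ for $-t\le y\le0$. The first integral therefore tends to

$$\int_{-\infty}^Bdy\,\min(1,We^y)=1+B+\ln W,$$

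and $\ell_n\ge t-1-\ln W-o(1)$.

For the upper bound, we choose $V=t/2$. By Eq. (B.4), $\mathcal N(t/2+y,t/2)/n\to We^y$ in mean, uniformly for $|y|\le B$. Since $We^B>1$ and $\mathcal N$ is increasing, the integrand of Eq. (B.6) vanishes for all $s\ge t+B$, up to an event of vanishing probability. Bounding it by one for $s<t-B$, we find

$$\ell_n\le t+B-\int_{-B}^Bdy\,\min(1,We^y)+o(1)=t-1-\ln W+We^{-B}+o(1).$$

Finally, we let $B\to\infty$. Since $0<W<\infty$, the two bounds give $\ell_n=t-1-\ln W+o(1)$. Exponentiating yields Eq. (5.5).

## References

[1] I. Moult, L. Necib, and J. Thaler, *New Angles on Energy Correlation Functions*, arXiv:1609.07483.

[2] A. J. Larkoski, G. P. Salam, and J. Thaler, *Energy Correlation Functions for Jet Substructure*, arXiv:1305.0007.

[3] C. Frye, A. J. Larkoski, J. Thaler, and K. Zhou, *Casimir Meets Poisson: Improved Quark/Gluon Discrimination with Counting Observables*, arXiv:1704.06266.

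[4] A. J. Larkoski and E. M. Metodiev, *A Theory of Quark vs. Gluon Discrimination*, arXiv:1906.01639.

[5] S. Bright-Thonney, I. Moult, B. Nachman, and S. Prestel, *Systematic Quark/Gluon Identification with Ratios of Likelihoods*, arXiv:2207.12411.

[6] F. A. Dreyer, G. Soyez, and A. Takacs, *Quarks and gluons in the Lund plane*, arXiv:2112.09140.

[7] P. T. Komiske, E. M. Metodiev, and J. Thaler, *Energy flow polynomials: A complete linear basis for jet substructure*, arXiv:1712.07124.

[8] S. Alipour-fard, A. Budhraja, J. Thaler, and W. J. Waalewijn, *New Angles on Energy Correlators*, arXiv:2410.16368.

[9] J. Thaler and K. Van Tilburg, *Identifying Boosted Objects with N-subjettiness*, arXiv:1011.2268.

[10] Yu. L. Dokshitzer, V. A. Khoze, A. H. Mueller, and S. I. Troyan, *Basics of Perturbative QCD*, Editions Frontières (1991).

[11] Z. Koba, H. B. Nielsen, and P. Olesen, Nucl. Phys. B **40** (1972) 317.

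[12] A. Bassetto, M. Ciafaloni, and G. Marchesini, Phys. Rept. **100** (1983) 201.

[13] R. Paturi, P. Pudlák, and F. Zane, *Satisfiability Coding Lemma*, Chicago J. Theor. Comput. Sci. (1999).

[14] P. Traxler, *Variable Influences in Conjunctive Normal Forms*, Proc. SAT (2009); K. Amano, *Tight Bounds on the Average Sensitivity of k-CNF*, Theory of Computing **7** (2011) 45.

[15] L. Wu, *A new modified logarithmic Sobolev inequality for Poisson point processes and several applications*, Probab. Theory Relat. Fields **118** (2000) 427.

[16] G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press (2017), Chs. 4 and 19.

[17] S. Janson, *Poisson approximation for large deviations*, Random Struct. Alg. **1** (1990) 221.

[18] J. D. Biggins, *Uniform convergence of martingales in the branching random walk*, Ann. Probab. **20** (1992) 137.

[19] K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press (1999).
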